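# The fractional gauge theorem from a differential inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Frazier and Verbitsky on the existence of the gauge for $(-\Delta)^{\alpha/2}-\omega$ in a bounded $C^{1,1}$ domain, including its two-sided exponential bounds. The original proof rests on the Frazier–Nazarov–Verbitsky theorem on Neumann series. We replace that theorem by a differential inequality for one scalar function. The method also shows that at $\alpha=1$ the smallness assumption can be relaxed to $\|T\|<1$.

## 1. The theorem and what is new

Let $n\ge2$ and $0<\alpha<2$. Let $\Omega\subset\mathbb R^n$ be a bounded $C^{1,1}$ domain, and let $\omega$ be a locally finite positive Borel measure on $\Omega$. Write $G(x,y)$ and $P_z(x)=P(x,z)$ for the Green function and the Poisson kernel of $(-\Delta)^{\alpha/2}$ in $\Omega$. For Borel functions $f\ge0$, with infinite values allowed, put
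$$
Tf(x)=\int_\Omega G(x,y)f(y)\,d\omega(y),\qquad Rf=\sum_{j\ge0}T^jf .
$$
Set $\lambda=\|T\|_{L^2(\omega)\to L^2(\omega)}$.

The *gauge* is the function $u_1=R1$ on $\Omega$, extended by $1$ to $\Omega^c$. It solves $u=1+Tu$ at every point of $\Omega$, but it may be identically infinite. Iterating the equation shows that every nonnegative solution satisfies $u\ge u_1$.

Let $H=L_0^{\alpha/2,2}(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|(-\Delta)^{\alpha/4}u\|_{L^2(\mathbb R^n)}$.

**Theorem 1** (Frazier–Verbitsky [FV, Theorem 1.3]).

(i) *If $0<\alpha<1$ and $\lambda<1$, then $u_1\in L^1(\Omega,dx)$ and $u_1-1\in H$.*

(ii) *If $1\le\alpha<2$, there is $\gamma=\gamma(\Omega,\alpha)\in(0,1)$ such that $\lambda<\gamma$ implies $u_1\in L^1(\Omega,dx)$.*

(iii) *If $\lambda<1$, then for all $x\in\Omega$,*
$$
u_1(x)\le C\int_{\Omega^c}\exp\Big(C_\lambda\frac{TP_z(x)}{P_z(x)}\Big)P_z(x)\,dz .
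$$
*With no assumption on $\lambda$, every nonnegative solution of $u=1+Tu$ satisfies*
$$
u(x)\ge c\int_{\Omega^c}\exp\Big(c\,\frac{TP_z(x)}{P_z(x)}\Big)P_z(x)\,dz .
$$

Throughout, $c$, $C$ and the constants implicit in $\approx$ are positive and depend only on $\Omega$ and $\alpha$. They may change from line to line. The symbol $C_\lambda$ denotes a constant of the form $C(1-\lambda)^{-n-1}$.

**Previous work.** The only earlier proof of Theorem 1 that I know is the one in [FV]. It has two substantial ingredients.

The first is the exponential estimate of Frazier, Nazarov and Verbitsky [FNV] for Neumann series of quasi-metric kernels. Its upper bound is proved by metrizing the quasi-metric, establishing an inverse Ptolemy inequality, decomposing every chain of points in every iterated kernel, and summing over the decompositions. Its lower bound has a separate proof by symmetrization. Other proofs of lower bounds appear in [GH, GV].

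The second is a treatment of Green potentials in $H$ through balayage, quasicontinuity and Deny's theorem [FV, §2].

Frazier and Verbitsky also show that $\lambda<1$ does not imply finiteness of the gauge when $1<\alpha<2$ [FV, Theorem 1.4]. Their results leave $\alpha=1$ undecided.

**What is new.** We prove all of Theorem 1 without either ingredient, and use no lemma from [FV] or [FNV]. The new step is Lemma 3, which works with the equation itself and never estimates an iterated kernel. It gives both bounds in (iii), and it gives (ii). Part (i) follows from Cauchy–Schwarz and the Riesz representation theorem. A short additional argument settles the remaining exponent.

**Theorem 2.** *If $\alpha=1$ and $\lambda<1$, then $u_1\in L^1(\Omega,dx)$.*

Together with the example in [FV], this shows that $\lambda<1$ guarantees an a.e. finite gauge exactly when $\alpha\le1$.

**Borrowed ideas.** From [FV] we keep the decomposition $u_1=\int RP_z\,dz$, the normalization of $G$ by the Poisson kernel, and the observation that $1$ is a potential of finite energy when $\alpha<1$. Our Euclidean inversion is a concrete form of the quasi-metric inversion used there, which is due to Pinchover and to Hansen and Netuka. The alternative (7) below plays the role of the inverse Ptolemy inequality of [FNV]. The function $F$ in Lemma 3 is a smooth version of the truncated potentials of [KV]. Conjugation by a slowly varying weight is familiar from Agmon and Combes–Thomas estimates.

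## 2. Classical facts

We use the following facts about the unperturbed operator. None of them involves $\omega$. Put
$$
\delta=\operatorname{dist}(\cdot,\partial\Omega),\qquad m=\delta^{\alpha/2},\qquad b=\big(\delta(1+\delta)\big)^{-\alpha/2}.
$$
Since $\partial\Omega$ is Lipschitz, $|\{\delta\le s\}|\le Cs$ for $0<s\le1$. In particular, $\partial\Omega$ is a null set and $\delta^{-a}$ is locally integrable for $a<1$. The letter $z$ always denotes a point outside $\overline\Omega$.

**Kernel estimates** ([CS], and [Ku] for the first). For $y,w\in\Omega$,
$$
G(y,w)\approx\frac{m(y)m(w)}{|y-w|^{n-\alpha}\,(|y-w|+\delta(y))^\alpha},
\qquad
P_z(y)\approx b(z)\,\frac{m(y)}{|y-z|^n}. \tag{1}
$$
The first estimate is often written with $\delta(y)+\delta(w)$ in the denominator. The two forms are equivalent because $\delta(w)\le\delta(y)+|y-w|$. By (1),
$$
c\,m(y)m(w)\le G(y,w)\le C\,m(w)|y-w|^{\alpha/2-n},
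$$
so $G1(w):=\int_\Omega G(y,w)\,dy\approx m(w)$.

**The Ikeda–Watanabe formula** ([CS, BBK]). With a constant $A=A(n,\alpha)>0$,
$$
P_z(x)=A\int_\Omega\frac{G(x,y)}{|y-z|^{n+\alpha}}\,dy,
\qquad
\int_{\Omega^c}P_z(x)\,dz=1. \tag{2}
$$
By Tonelli's theorem, it follows that
$$
u_1=\int_{\Omega^c}RP_z\,dz\quad\text{on }\Omega. \tag{3}
$$

**The defining properties of $G$** ([BBK], [FOT, §4.4]). We have $G=\int_0^\infty p_t\,dt$, where $p_t\ge0$ is the symmetric kernel of the Dirichlet semigroup of $(-\Delta)^{\alpha/2}$ in $\Omega$. The Hilbert space $H$ embeds in $L^2(\Omega)$. For bounded $f$, the function $Gf=\int_\Omega G(\cdot,y)f(y)\,dy$ is the weak solution of the Dirichlet problem:
$$
Gf\in H,\qquad \langle Gf,g\rangle_H=\int_\Omega fg\,dx\quad\text{for all }g\in H. \tag{4}
$$

## 3. The differential inequality

We use the conventions $1/0=\infty$ and $1/\infty=0$.

**Lemma 3.** *Let $(X,\sigma)$ be a $\sigma$-finite measure space. Let $K:X\times X\to(0,\infty]$ and $r:X\to[0,\infty)$ be measurable, and let $B\ge1$. Put*
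$$
Sf(y)=\int K(y,w)f(w)\,d\sigma(w),\qquad v=\sum_{j\ge0}S^j1 .
$$
*All norms refer to $L^2(\sigma)$.*

(a) *Suppose that $r(w)\le q\,r(y)+B/K(y,w)$ for all $y,w$, where $q\ge1$ and $q\|S\|<1$. Then*
$$
1+\int\frac vr\,d\sigma\le\exp\Big(\frac{B}{1-q\|S\|}\int\frac{d\sigma}r\Big).
$$

(b) *Suppose that $1/K(y,w)\le B\,(r(y)+r(w))$ for all $y,w$. Then*
$$
1+\int\frac vr\,d\sigma\ge\exp\Big(\frac1{2B}\int\frac{d\sigma}r\Big).
$$

*Proof.* For $t\ge0$ set
$$
k=k_t=\frac1{t+r},\qquad F(t)=1+\int k_t\,v\,d\sigma .
$$
We must estimate $F(0)$, which equals $F(0+)$ by monotone convergence. If $F$ is finite on $(0,\infty)$, dominated convergence shows that it is $C^1$ there, with
$$
-F'(t)=\int k_t^2\,v\,d\sigma,\qquad F(\infty)=1 .
$$
In that case $\log F(0)=\int_0^\infty(-F'/F)\,dt$.

(a) We may assume that $\sigma$ is finite. Indeed, restricting $\sigma$ to a subset does not increase $\|S\|$, and the general case follows by monotone convergence along an exhaustion of $X$. Then $v\in L^2(\sigma)$ because $\|S\|<1$. Hence $kv\in L^2(\sigma)$ and $F(t)<\infty$ for $t>0$.

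The hypothesis gives $t+r(w)\le q\,(t+r(y))+B/K(y,w)$. Multiplying by $k(y)K(y,w)k(w)$, we get
$$
k(y)K(y,w)\le q\,K(y,w)k(w)+B\,k(y)k(w),
$$
which also holds trivially where $K=\infty$. Since $v=1+Sv$ and $B\ge1$, it follows that
$$
kv\le q\,S(kv)+B\,F(t)\,k .
$$
Taking norms gives $\|kv\|\le MF(t)\|k\|$, where $M=B/(1-q\|S\|)$. By Cauchy–Schwarz,
$$
-F'(t)\le\|k_t\|\,\|k_tv\|\le M\,F(t)\int\frac{d\sigma}{(t+r)^2}.
$$
Divide by $F(t)$ and integrate, using $\int_0^\infty(t+r)^{-2}dt=1/r$.

(b) We may assume that $F(0)<\infty$. If $r(y)\le t$, the hypothesis gives $K(y,w)\ge k_t(w)/B$ for all $w$. Hence $v(y)=1+Sv(y)\ge F(t)/B$, and so
$$
-F'(t)\ge\frac{F(t)}B\int_{\{r\le t\}}\frac{d\sigma}{(t+r)^2}.
$$
Divide by $F(t)$ and integrate, using $\int_r^\infty(t+r)^{-2}dt=1/(2r)$. ∎

## 4. Application to the Green function

**Proposition 4.** *Fix $z\notin\overline\Omega$ and let $h(y)=m(y)|y-z|^{-n}$. Then, everywhere in $\Omega$:*

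(a) $Rh\ge c\,h\exp(c\,Th/h)$;

(b) *if $\lambda<1$, then* $Rh\le C\,h\exp(C_\lambda\,Th/h)$.

*Moreover:*

(c) *if $\lambda<1$, then* $\displaystyle 1+\int m\,Rh\,d\omega\le\exp\Big(C_\lambda\int mh\,d\omega\Big)$.

*The constants do not depend on $z$.*

*Proof.* In Lemma 3 take
$$
X=\Omega,\qquad d\sigma=h^2\,d\omega,\qquad K(y,w)=\frac{G(y,w)}{h(y)h(w)} .
$$
Then $Sf=T(hf)/h$, so $\|S\|=\lambda$ and $v=Rh/h$.

*The kernel after inversion.* Put $y^*=(y-z)/|y-z|^2$ and
$$
\rho(y,w)=|y^*-w^*|=|y-w|\,|y^*|\,|w^*| .
$$
By (1), with $\rho=\rho(y,w)$,
$$
1/K(y,w)\approx\rho^{\,n-\alpha}\big(\rho+\delta(y)|y^*||w^*|\big)^\alpha .
$$
Since $\delta(y)|y^*|\le1$, the number $\delta(y)|y^*||w^*|$ differs from $\delta(y)|y^*|^2$ by at most $\rho$. Set
$$
\Phi_y(s)=s^{n-\alpha}\big(s+\delta(y)|y^*|^2\big)^\alpha .
$$
Using also the symmetry of $K$, we obtain
$$
1/K(y,w)\approx\Phi_y(\rho(y,w))\approx\Phi_w(\rho(y,w)). \tag{5}
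$$
Each $\Phi_y$ is increasing and satisfies
$$
\Phi_y(s)\ge s^n,\qquad \Phi_y(\theta s)\le\theta^n\Phi_y(s)\quad(\theta\ge1). \tag{6}
$$

(a) Fix $x\in\Omega$ and let $r(y)=\Phi_x(\rho(x,y))$. Then $1/r\approx K(x,\cdot)$, so
$$
1+\int\frac vr\,d\sigma\approx 1+Sv(x)=\frac{Rh(x)}{h(x)},
\qquad
\int\frac{d\sigma}r\approx S1(x)=\frac{Th(x)}{h(x)} .
$$
It therefore suffices to check the hypothesis of Lemma 3(b). By symmetry, assume that $\rho(x,w)\le\rho(x,y)$. Then $\rho(y,w)\le2\rho(x,y)$, and (5) and (6) give
$$
1/K(y,w)\le C\,\Phi_y(\rho(x,y))\le C\,r(y).
$$

(b) Put $\varepsilon=(1-\lambda)/(2n)$ and $q=(1-\varepsilon)^{-n}$. Bernoulli's inequality gives $q\le2/(1+\lambda)$, so $1-q\lambda\ge(1-\lambda)/2$. For any $a\in\mathbb R^n$, the triangle inequality shows that
$$
(1-\varepsilon)|w^*-a|\le|y^*-a|
\qquad\text{or}\qquad
\varepsilon|w^*-a|\le\rho(y,w). \tag{7}
$$
Take $a=x^*$ and the same $r$ as in (a). In the first case, (6) gives $r(w)\le q\,r(y)$. In the second case, (5) and (6) give
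$$
r(w)\le C\,\Phi_w(\rho(x,w))\le C\varepsilon^{-n}\Phi_w(\rho(y,w))\le C\varepsilon^{-n}/K(y,w).
$$
So Lemma 3(a) applies with $B=C\varepsilon^{-n}$, and it yields (b).

(c) Now take $a=0$ and $r(y)=|y^*|^n=h(y)/m(y)$. By (5)–(7), either $r(w)\le q\,r(y)$, or
$$
r(w)\le\varepsilon^{-n}\rho(y,w)^n\le C\varepsilon^{-n}/K(y,w).
$$
Lemma 3(a) applies again. Its conclusion is (c), because $d\sigma/r=mh\,d\omega$. ∎

## 5. Proof of Theorem 1

### Part (iii)

By (1), $P_z\approx b(z)h$. Since $T$ and $R$ are positive and linear, Proposition 4(a) and (b) hold with $P_z$ in place of $h$, after a change of constants. Integrate in $z$, and use (3) and $u\ge u_1$. ∎

### Part (ii)

Let $\lambda<1$ and put $d\mu=m^2\,d\omega$. Fix $z$ and $s>0$, and let $E\subset\Omega\cap B(z,s)$ be compact. For $y,w\in E$, both $|y-w|$ and $\delta(y)$ are at most $C\min(s,1)$. Testing $T$ on $f=m\mathbf 1_E$ and using (1), we get
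$$
c\,\min(s,1)^{-n}\mu(E)^2\le\int f\,Tf\,d\omega\le\lambda\,\mu(E).
$$
Since $\mu(E)<\infty$ and $E$ is arbitrary,
$$
\mu(\Omega\cap B(z,s))\le C\lambda\,\frac{s^n}{1+s^n}. \tag{8}
$$
Therefore, with $h$ as in Proposition 4,
$$
\int mh\,d\omega=\int\frac{d\mu(y)}{|y-z|^n}
=n\int_{\delta(z)}^\infty\frac{\mu(\Omega\cap B(z,s))}{s^{n+1}}\,ds
\le C\lambda\log\big(1+\delta(z)^{-n}\big).
$$
If $\lambda\le1/2$, Proposition 4(c) now gives a constant $C_0=C_0(\Omega,\alpha)$ such that
$$
\int m\,RP_z\,d\omega\le C\,b(z)\Big[\big(1+\delta(z)^{-n}\big)^{C_0\lambda}-1\Big].
$$
Set $\gamma=\min\{\tfrac12,\tfrac{2-\alpha}{4nC_0}\}$. For $\lambda\le\gamma$ we obtain
$$
\int m\,RP_z\,d\omega\le
\begin{cases}
C\,\delta(z)^{-(2+\alpha)/4},&\delta(z)\le1,\\[2pt]
C\,\delta(z)^{-n-\alpha},&\delta(z)>1.
\end{cases} \tag{9}
$$
The right side is integrable over $\Omega^c$, because $(2+\alpha)/4<1$. By (3), $\int m\,u_1\,d\omega<\infty$. Finally, the equation $u_1=1+Tu_1$ and Tonelli's theorem give
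$$
\int_\Omega u_1\,dx=|\Omega|+\int u_1\,G1\,d\omega\le|\Omega|+C\int m\,u_1\,d\omega. \tag{10}
$$
Hence $u_1\in L^1(\Omega,dx)$. ∎

### Part (i)

For positive measures on $\Omega$, write $I(\nu,\nu')=\iint G\,d\nu\,d\nu'$ and $I(\nu)=I(\nu,\nu)$. We identify a function $f$ with the measure $f\,dx$. The semigroup property gives
$$
I(\nu,\nu')=\int_0^\infty\!\!\int_\Omega(p_{t/2}\nu)(p_{t/2}\nu')\,dx\,dt ,
$$
and therefore
$$
|I(\nu,\nu')|^2\le I(\nu)\,I(\nu'). \tag{11}
$$
By bilinearity, the identity and (11) also hold for differences of positive measures of finite energy.

For $0\le g\in L^2(\omega)$ we have $I(g\omega)\le\lambda\|g\|_{L^2(\omega)}^2$. Apply (11) to $\int g\,Gf\,d\omega=I(g\omega,f)$ and take the supremum over such $g$ of norm at most one. This gives
$$
\|Gf\|_{L^2(\omega)}^2\le\lambda\,I(f)\qquad\text{whenever } f\ge0 \text{ and } I(f)<\infty .
$$

For $s\ge0$ let $\psi_s=\int_{\Omega^c\cap\{\delta>s\}}P_z\,dz$. By (2), we have $\psi_s\le\psi_0=1$ and $\psi_s=G\phi_s$, where
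$$
\phi_s(y)=A\int_{\Omega^c\cap\{\delta>s\}}\frac{dz}{|y-z|^{n+\alpha}}\le C\max(\delta(y),s)^{-\alpha}.
$$
The inequality holds because $|y-z|\ge\max(\delta(y),\delta(z))$. Since $I(\phi_s)=\int\phi_s\psi_s\,dy\le\int\phi_s\,dy$, we conclude that for every $\alpha\in(0,2)$ and $\lambda<1$,
$$
\|\psi_s\|_{L^2(\omega)}^2\le C\int_\Omega\max(\delta,s)^{-\alpha}\,dy. \tag{12}
$$

Now let $\alpha<1$ and $\lambda<1$. Taking $s=0$ in (12) shows that $1\in L^2(\omega)$. Hence $u_1=R1\in L^2(\omega)$, and $\nu=u_1\omega$ has finite energy. We have $u_1-1=G\nu$. So for every bounded $f$, (11) and (4) give
$$
\Big|\int_\Omega f\,(u_1-1)\,dx\Big|\le I(\nu)^{1/2}I(f)^{1/2}=I(\nu)^{1/2}\|Gf\|_H .
$$
The choice $f=1$ shows that $u_1\in L^1(\Omega,dx)$.

The same inequality shows that $Gf\mapsto\int f\,(u_1-1)\,dx$ is a well-defined bounded linear functional on a subspace of $H$. By the Riesz representation theorem and (4), there is $g\in H$ such that
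$$
\int_\Omega f\,(u_1-1)\,dx=\langle Gf,g\rangle_H=\int_\Omega fg\,dx
$$
for all bounded $f$. Thus $u_1-1=g$ a.e., and $u_1-1\in H$. ∎

## 6. Proof of Theorem 2

This section is not needed for Theorem 1. Let $\alpha=1$ and $\lambda<1$, and put
$$
a_j(z)=\int m\,T^jP_z\,d\omega .
$$
By (3) and (10), it suffices to show that $\sum_j\int_{\Omega^c}a_j\,dz<\infty$.

The measure $\gamma\omega$ has operator $\gamma T$, whose norm on $L^2(\gamma\omega)$ is $\gamma\lambda\le\gamma$. Applying (9) to this measure gives
$$
\gamma^{j+1}a_j(z)\le C\,\delta(z)^{-3/4}\qquad\text{for }\delta(z)\le1 .
$$
So for $0<s\le1$,
$$
\int_{\Omega^c\cap\{\delta\le s\}}a_j\,dz\le C\gamma^{-j}s^{1/4}.
$$
Letting the radius tend to infinity in (8) gives $\|m\|_{L^2(\omega)}\le C$. Hence, by (12),
$$
\int_{\Omega^c\cap\{\delta>s\}}a_j\,dz=\int m\,T^j\psi_s\,d\omega
\le C\lambda^j\Big(1+\log\frac1s\Big)^{1/2}.
$$
Choose $s=(\gamma/2)^{4j}$. Then
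$$
\int_{\Omega^c}a_j\,dz\le C\,2^{-j}+C\,\lambda^j\sqrt{1+j},
$$
which is summable in $j$. ∎

**Remark.** The proof of Proposition 4(a) and (b) also applies to $h=m$. Take $y^*=y$, $\rho(y,w)=|y-w|$ and $\Phi_y(s)=s^{n-\alpha}(s+\delta(y))^\alpha$, so that (5) is just (1). Since $G1\approx m$, the minimal solution $u_0=R(G1)$ of $u=Tu+G1$ satisfies
$$
c\,m\,e^{c\,Tm/m}\le u_0\le C\,m\,e^{C_\lambda Tm/m},
$$
where the upper bound assumes $\lambda<1$. This recovers [FV, Theorem 1.2] as well.
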